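# A short proof that all smooth periodic Camassa–Holm waves are stable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geyer, Martins, Natali and Pelinovsky described the smooth periodic travelling waves of the Camassa–Holm equation. They proved spectral and orbital stability under a monotonicity condition, which they checked numerically. We give a short elementary proof of their main theorems that does not need the condition. Orbital stability follows by transporting one test function along a flow, which gives an explicit $H^1$ bound for perturbations of any size. We also prove that their condition always holds.

## 1. Introduction

### Setting

The Camassa–Holm equation is
$$m_t+um_x+2mu_x=0,\qquad m=u-u_{xx}. \tag{CH}$$
Smooth $L$-periodic solutions conserve $M(u)=\int u$ and $E(u)=\frac12\int(u^2+u_x^2)$. Integrals without limits are over one period. We write $\langle\cdot,\cdot\rangle$ for the $L^2$ inner product, and $(\cdot,\cdot)_1$ and $\|\cdot\|_1$ for the $H^1$ inner product and norm.

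The profile of a travelling wave $u=\phi(x-ct)$ satisfies, for some constants $a$ and $b$,
$$(c-\phi)^2(\phi-\phi'')=a,\qquad (c-\phi)(\phi'^2-\phi^2-2b)+2a=0. \tag{1}$$
A *wave* is a nonconstant smooth periodic solution of (1), translated so that it has a maximum at $0$. Its minimal period is $L=\mathfrak L(a,b,c)$. Put
$$w=c-\phi,\qquad \mu=\phi-\phi''.$$
As in [9], we consider the following operators on $L$-periodic functions:
$$J=-(1-\partial_x^2)^{-1}\partial_x,\qquad \mathcal L=-\partial_xw\partial_x+c-3\phi+\phi'',\qquad \mathcal K=w^3-2a(1-\partial_x^2)^{-1}.$$
The linearization of (CH) at the wave is $v_t=-J\mathcal Lv$.

**Theorem.** Fix $c>0$ and let $a_c=4c^3/27$.

**(A)** Waves exist exactly for $(a,b)$ in an open, simply connected region bounded by three arcs:

- $a=0$, $-c^2/2<b<0$ (peaked waves);
- $a=a_+(b)$, $0<b<c^2/6$ (infinite period);
- $a=a_-(b)$, $-c^2/2<b<c^2/6$ (constants).

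The functions $a_\pm$ are smooth. Inside the region the wave depends smoothly on $(a,b,c)$, and $\partial_b\mathfrak L>0$.

**(B)** For every wave, $\mathcal K$ has exactly one negative eigenvalue, which is simple, and a simple zero eigenvalue. The rest of its spectrum in $L^2_{\rm per}$ is positive and bounded away from zero.

**(C)** For each $L>0$ there is $a_L\in(0,a_c)$ such that the waves of minimal period $L$ form a smooth curve $b=\mathcal B_L(a)$, $\phi=\Phi_L(\cdot,a)\in H^\infty_{\rm per}$, with $0<a<a_L$.

**(D)** Every wave is spectrally stable: the spectrum of $J\mathcal L$ in $L^2_{\rm per}$ lies on the imaginary axis.

**(E)** Every wave is orbitally stable in $H^1_{\rm per}$. More precisely, let $u\in C([0,T];H^s_{\rm per})$, $s>3/2$, solve (CH), and let $\delta=\|u(0)-\phi\|_1$. Then, with $\phi_+=\max\phi$,
$$\inf_{r\in\mathbb R}\|u(T)-\phi(\cdot-r)\|_1^2\le\delta^2+4\,\frac{\phi_+M(\phi)-2E(\phi)}{c-\phi_+}\,\delta. \tag{2}$$

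**(F)** Along each curve in (C), $\dfrac{d}{da}\dfrac{E(\Phi_L)}{M(\Phi_L)^2}<0$.

### Previous results

Geyer, Martins, Natali and Pelinovsky [9] have two main theorems, numbered 1.3 and 1.4 in the March 2021 arXiv version. The first consists of (A) and (B). The second consists of (C), together with spectral and orbital stability *assuming* that $E/M^2$ is strictly decreasing along the curve. They checked this assumption numerically and left its proof open. They obtained orbital stability without it for $b\le0$ and near the constant waves.

Earlier, Lenells [10] used integrability to prove orbital stability for $H^3$ data with $m>0$. Ehrman and Johnson [8] later gave criteria, in terms of Jacobian determinants, for $H^3$ stability in a family of equations containing (CH).

### What is new

We prove both theorems of [9] with the stability hypothesis removed. To my knowledge, the bound (2) and the proof of (F) are also new. Each main step of [9] is replaced by a direct argument.

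| Step | In [9] | Here |
|---|---|---|
| $\partial_b\mathfrak L>0$ | Chicone's criterion, a discriminant and three cases | The period is a symmetric convex function of two variables |
| Spectrum of $\mathcal K$ | Floquet theory and the law of inertia | Completing a square |
| Spectral stability | A constrained index formula and a numerically checked determinant | A sum of two negative squares, formula (11) |
| Orbital stability | The spectral analysis and an abstract theorem from [1] | One transported test function, with no use of $\mathcal K$ or $\mathcal L$ |

Several ingredients are borrowed. Equations (8) and (14) form the Lax pair of Camassa and Holm [3], whose periodic theory is due to Constantin and McKean [5]. We verify directly what we need of it. The idea of deducing stability of these waves from the Lax spectrum is in [10]. Expanding the $H^1$ distance and bounding the cross term follows the peakon argument of Constantin and Strauss [6]. Expressing a potential through squared eigenfunctions is familiar from extremal eigenvalue problems [2]. The operator $\mathcal S$ below, its null solutions, and identity (15) appear in [9].

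Apart from textbook facts, we quote only the local well-posedness theory [7, 11]. For $s>3/2$, (CH) has unique local solutions in $H^s_{\rm per}$, they depend continuously on the data, and smooth data remain smooth as long as the $H^s$ solution exists. Thus the solution in (E) is a limit of smooth solutions in $C([0,T];H^1_{\rm per})$, and it suffices to prove (2) for smooth solutions.

We also use Jacobi's identity. If $g\not\equiv0$ is a real solution of $g''=Vg$, then integration by parts gives, for smooth $k$,
$$\int_\alpha^\beta\big(|(gk)'|^2+V|gk|^2\big)=\int_\alpha^\beta g^2|k'|^2+\big[gg'|k|^2\big]_\alpha^\beta. \tag{3}$$
The zeros of $g$ are simple, so every smooth function vanishing at them has the form $gk$.

## 2. The waves and their period: proof of (A) and (C)

### Existence

Suppose $a=0$. Then $\mu=0$ where $w\ne0$, and $\mu=c$ in the interior of $\{w=0\}$. These two sets have dense union, so by continuity $\mu$ is constant. Hence $\phi$ is constant.

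A wave therefore has $a\neq0$, and $w$ never vanishes. Equations (1) become
$$\mu=\frac a{w^2},\qquad w''=-U'(w),\qquad \tfrac12w'^2+U(w)=b,\qquad\text{where } U(z)=\frac az-\frac{(c-z)^2}2. \tag{4}$$
Thus $ww'^2=P(w)$, where $P(z)=z\big((c-z)^2+2b\big)-2a$. The roots of $P$ satisfy
$$w_1+w_2+w_3=2c,\qquad w_1w_2w_3=2a. \tag{5}$$

Two of the roots are $w_1=\min w$ and $w_2=\max w$. They are simple, since a multiple root is an equilibrium of (4). Positivity of $w'^2$ requires $(w_3-z)/z>0$ for $w_1<z<w_2$. This rules out $w<0$, because (5) would then give $w_3>0$. Therefore
$$0<w_1<w_2<w_3.$$

Conversely, suppose $P$ has three such roots. Substitution in (4) shows that the wave is
$$w=w_1\cos^2\theta+w_2\sin^2\theta,\qquad \theta'=\frac12\sqrt{\frac{w_3-w}{w}},\qquad\theta(0)=0. \tag{6}$$
It is even and jointly smooth in $(x,a,b,c)$. Its period is
$$L=2\int_0^\pi\sqrt{\frac{w}{w_3-w}}\,d\theta. \tag{7}$$
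Also $\theta(x+L)=\theta(x)+\pi$, and $w'>0$ on $(0,L/2)$.

It remains to decide when $U=b$ has three distinct positive roots. By (5) we need $a>0$, and then $U(0+)=+\infty$ and $U(+\infty)=-\infty$. The critical points of $U$ solve $z^2(c-z)=a$. There are two positive ones, $z_-<2c/3<z_+$, exactly when $a<a_c$. So the region is
$$0<a<a_c,\qquad b_-(a):=U(z_-)<b<U(z_+)=:b_+(a),$$
which is open and simply connected.

The lower and upper boundaries are parametrized by
$$a=z^2(c-z),\qquad b=\tfrac12(c-z)(3z-c),$$
with $0<z<2c/3$ and $2c/3<z<c$ respectively. Since $db/dz=2c-3z\ne0$, they are smooth graphs $a=a_\mp(b)$ over the intervals stated in (A). On the three boundary arcs the wave degenerates as follows.

- At $b=b_-(a)$ we have $w_1=w_2=z_-$. The profile is constant, and (7) tends to $L_-(a)=2\pi\sqrt{z_-/(2c-3z_-)}$.
- At $b=b_+(a)$ we have $w_2=w_3$. The integral (7) diverges, so $\mathfrak L\to\infty$ by Fatou's lemma.
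- At $a=0$ we have $w_1=0$ and $w_{2,3}=c\mp\sqrt{-2b}$. The profile becomes $\sqrt{-2b}\cosh(x-L/2)$ on $[0,L]$, whose periodic extension has peaks of height $c$.

### Monotonicity of the period

Put $p=\sqrt{w_1/w_3}$ and $q=\sqrt{w_2/w_3}$, so that $0<p<q<1$. Then (7) reads
$$L=\Lambda(p,q):=2\int_0^\pi h\big(|(p\cos\theta,\,q\sin\theta)|\big)\,d\theta,\qquad h(z)=\frac z{\sqrt{1-z^2}}.$$
The function $h$ is increasing and convex, and the Euclidean norm is convex. Hence $\Lambda$ is convex on $(0,1)^2$. It is also symmetric, with positive partial derivatives. The inequality
$$0=\Lambda(q,p)-\Lambda(p,q)\ge(q-p)(\Lambda_p-\Lambda_q)$$
now gives $0<\Lambda_p\le\Lambda_q$ at $(p,q)$.

Differentiating $P(w_i)=0$ gives $\partial_bw_i=-2w_i/P'(w_i)$, so
$$\partial_bw_1<0,\qquad\partial_bw_2>0,\qquad\partial_bw_3<0.$$
Thus $q$ and $pq=\sqrt{2a/w_3^3}$ both have positive $b$-derivatives. It follows that $q(p_b+q_b)>(pq)_b>0$, and so
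$$\partial_b\mathfrak L=\Lambda_p\,(p_b+q_b)+(\Lambda_q-\Lambda_p)\,q_b>0.$$
This proves (A).

For fixed $a$, the period therefore increases from $L_-(a)$ to $\infty$. The function $L_-$ increases from $0$ to $\infty$ on $(0,a_c)$. So $\mathfrak L(a,b,c)=L$ has a solution $b$ exactly when $a<a_L:=L_-^{-1}(L)$. This solution is unique, and it is smooth in $a$ by the implicit function theorem. Together with (6), this proves (C). ∎

## 3. Three explicit eigenfunctions

Define
$$\psi_1=\sqrt{w_2-w_1}\,\sin\theta,\qquad\psi_2=\sqrt{w_2-w_1}\,\cos\theta,\qquad\psi_3=\sqrt{w_3-w}.$$
Each $\psi_i$ is smooth and is either $L$-periodic or $L$-antiperiodic. Moreover
$$\psi_i^2=\epsilon_i(w-w_i),\qquad(\epsilon_1,\epsilon_2,\epsilon_3)=(1,-1,-1).$$
For a real function $\chi$ on an interval of length $L$, set
$$D(\chi)=\int\big(2\chi'^2+\tfrac12\chi^2\big),\qquad\text{and put } D_i=D(\psi_i)>0.$$

**Lemma 1.** For $i=1,2,3$,
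$$w_i\big(-2\psi_i''+\tfrac12\psi_i\big)=\mu\psi_i. \tag{8}$$
Let a dot denote differentiation along any smooth family of waves with fixed period, in which $c$ may vary. Then
$$\int(w-w_i)\mu=\epsilon_iw_iD_i,\qquad\int(w-w_i)\dot\mu=\epsilon_i\dot w_iD_i. \tag{9}$$

*Proof.* Since $w'^2=2\big(U(w_i)-U(w)\big)$, we have
$$4\psi_i'^2=\frac{\epsilon_iw'^2}{w-w_i}=\epsilon_i\Big(w+w_i-2c+\frac{2a}{w_iw}\Big).$$
Differentiate and use $\epsilon_iw'=2\psi_i\psi_i'$. This gives $4\psi_i''=(1-2\mu/w_i)\psi_i$ where $w'\ne0$, and hence everywhere. That is (8).

Multiplying (8) by $\psi_i$ and integrating gives $w_iD(\psi_i)=\int\mu\psi_i^2$, the first identity in (9). Differentiate it along the family. The terms containing $\dot\psi_i$ cancel by (8), leaving the second identity. There are no boundary terms, because $\psi_i'\psi_i$ and $\psi_i'\dot\psi_i$ are periodic. ∎

**Lemma 2.** There is a smooth periodic $\eta$ with $\mathcal K\eta\in\operatorname{span}\{1,w\}$ and $\langle\mathcal K\eta,\eta\rangle<0$.

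*Proof.* By (5), every triple $0<w_1<w_2<w_3$ is the root set of $P$ for some $(a,b,c)$. By (7), $\partial L/\partial w_3<0$. So through the given wave there is a family with $L$ and $w_1$ fixed and $\dot w_2=1$. Take $\eta=\dot\mu$.

Differentiate $w^2\mu=a$, multiply by $w$, and use (5):
$$\mathcal K\eta=\dot a\,w-2a\dot c=a\sum_{i=1}^3\frac{\dot w_i}{w_i}(w-w_i). \tag{10}$$
Since $\dot w_1=0$, (9) gives
$$\langle\mathcal K\eta,\eta\rangle=-a\Big(\frac{D_2}{w_2}\dot w_2^2+\frac{D_3}{w_3}\dot w_3^2\Big)<0. \tag{11}$$
∎

## 4. Orbital stability: proof of (E)

This section uses only the eigenfunction $\psi_1$. Let $u$ be a smooth solution, and put
$$u_0=u(0),\qquad \kappa=w_1+\delta.$$
A *test function* on a closed interval of length $L$ is a smooth real function $\chi$ that vanishes at both endpoints. For such $\chi$ we have $(u,\chi^2)_1=\int m\chi^2$.

**Step 1: an inequality at time zero.** Every test function satisfies
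$$2\max\chi^2\le\int2|\chi\chi'|\le D(\chi).$$
Hence
$$\|\chi^2\|_1^2=\int\chi^2(\chi^2+4\chi'^2)\le D(\chi)^2. \tag{12}$$

On $[0,L]$, the function $\psi_1$ vanishes only at the endpoints. By (8) and (3), every test function on $[0,L]$ therefore satisfies
$$w_1D(\chi)-(\phi,\chi^2)_1=2w_1\int_0^L\psi_1^2\big((\chi/\psi_1)'\big)^2\ge0.$$
By (12), $|(u_0-\phi,\chi^2)_1|\le\delta D(\chi)$. Thus
$$\kappa D(\chi)-(u_0,\chi^2)_1\ge0\quad\text{for all test functions on }[0,L]. \tag{13}$$

**Step 2: the inequality persists.** Let $X(t,x)$ be the flow of the velocity field $u+\kappa$, and let $r(t)=X(t,0)$. By periodicity, $X(t,\cdot)$ maps $[0,L]$ diffeomorphically onto $I(t)=[r(t),r(t)+L]$. The formula
$$\chi(t,X(t,x))=\chi(0,x)\sqrt{X_x(t,x)}$$
is a bijection between test functions on these two intervals. With $\mathcal D=\partial_t+(u+\kappa)\partial_x$, it gives
$$\mathcal D\chi=\tfrac12u_x\chi. \tag{14}$$
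From (14) and (CH),
$$\mathcal D\chi_x=\tfrac12u_{xx}\chi-\tfrac12u_x\chi_x,\qquad\mathcal Dm=\kappa m_x-2u_xm.$$
Now apply the transport formula $\frac d{dt}\int_{I(t)}G=\int_{I(t)}(\mathcal DG+u_xG)$:
$$\frac d{dt}D(\chi)=\int_{I(t)}\big(2u_{xx}\chi\chi_x+u_x\chi^2\big)=\int_{I(t)}m_x\chi^2,\qquad\frac d{dt}\int_{I(t)}m\chi^2=\kappa\int_{I(t)}m_x\chi^2.$$
So $\kappa D(\chi)-(u,\chi^2)_1$ is conserved. By (13), it is nonnegative at time $T$ for every test function on $I(T)$.

**Step 3: test with the wave itself.** Let $\rho=\psi_1^2=\phi_+-\phi$. Write $r=r(T)$ and $\rho_r=\rho(\cdot-r)$. Step 2, applied to $\psi_1(\cdot-r)$, gives
$$(u(T),\rho_r)_1\le(w_1+\delta)D_1.$$
By (9), $(\phi,\rho)_1=w_1D_1$, so (12) gives
$$(u_0,\rho)_1\ge(w_1-\delta)D_1.$$

We have $u-\phi(\cdot-r)=(u-\phi_+)+\rho_r$. The quantity
$$\|u-\phi_+\|_1^2=2E(u)-2\phi_+M(u)+\phi_+^2L$$
is conserved, while $\|\rho_r\|_1$ and $(\phi_+,\rho_r)_1$ do not depend on $r$. Expanding the squares therefore gives
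$$\|u(T)-\phi(\cdot-r)\|_1^2-\|u_0-\phi\|_1^2=2(u(T),\rho_r)_1-2(u_0,\rho)_1\le4D_1\delta.$$
Finally,
$$D_1=\frac{(\phi,\rho)_1}{w_1}=\frac{\phi_+M(\phi)-2E(\phi)}{c-\phi_+}.$$
This proves (2). ∎

**Remark on the time interval.** The definition of orbital stability in [9] is phrased for global solutions. For these, (2) gives the required bound at all times. For any other solution, it gives the bound throughout the lifespan.

Global existence itself cannot follow from $H^1$ closeness, because of wave breaking (compare [4]). Indeed, along the flow of $u$, the slope $n=u_x$ satisfies
$$\frac{dn}{dt}=-\tfrac12n^2+u^2-(1-\partial_x^2)^{-1}\big(u^2+\tfrac12u_x^2\big)\le-\tfrac12n^2+C_LE(u_0).$$
A sufficiently negative initial slope thus blows up in finite time, and such a slope can be produced by a smooth perturbation that is arbitrarily small in $H^1$.

## 5. The linearized operators: proof of (B) and (D)

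In this section functions may be complex valued. Let
$$\mathcal S=-\partial_x^2+1-\frac{2a}{w^3}.$$
If $f=v-v''$, then $\mathcal Kf=w^3\mathcal Sv$. Differentiating (4) in $x$ gives $\mathcal Sw'=0$, so $\mathcal K\mu'=0$.

**Lemma 3.** Any linear space of smooth periodic functions on which $\langle\mathcal Kf,f\rangle\le0$ has dimension at most $2$.

*Proof.* Let $\ell=L/2$ and $y=\partial_bw$, taken at fixed $x,a,c$. By (4), $y$ solves $\mathcal Sy=0$ on $\mathbb R$. Differentiate the relations $w(0)=w_1$, $w(\ell)=w_2$ and $w'(0)=w'(\ell)=0$ in $b$. The signs found in Section 2 give
$$y(0)<0<y(\ell),\qquad y'(0)=0,\qquad y'(\ell)=-\tfrac12w''(\ell)\,\partial_b\mathfrak L>0.$$
Since $w'>0$ on $(0,\ell)$, Sturm's separation theorem shows that $y$ has exactly one zero $x_0$ in $[0,\ell]$.

Suppose $v$ is smooth and periodic, with $v(x_0)+v(-x_0)=0$. Its even part vanishes at $x_0$, and its odd part vanishes at $0$ and $\ell$. On $[0,\ell]$ we may therefore write these parts as $yk_1$ and $w'k_2$, with $k_1,k_2$ smooth. Since $\mathcal S$ preserves parity, (3) gives
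$$\tfrac12\langle\mathcal Sv,v\rangle=\int_0^\ell\big(y^2|k_1'|^2+w'^2|k_2'|^2\big)+y(\ell)y'(\ell)|k_1(\ell)|^2.$$
This is positive unless $v\in\mathbb Cw'$. For $f=v-v''=\mathcal Sv+2av/w^3$ we have
$$\langle\mathcal Kf,f\rangle=\int w^3|\mathcal Sv|^2+2a\langle\mathcal Sv,v\rangle.$$
Thus, under one linear condition on $f$, the form is positive outside the line $\mathbb C\mu'$. The lemma follows. ∎

**Proof of (B).** The operator $\mathcal K$ is a compact self-adjoint perturbation of multiplication by $w^3\ge w_1^3>0$. By Weyl's theorem, its spectrum below $w_1^3$ consists of isolated eigenvalues of finite multiplicity. An eigenfunction for such an eigenvalue $\lambda$ is smooth, because
$$f=2a(w^3-\lambda)^{-1}(1-\partial_x^2)^{-1}f.$$
By Lemma 3 there are at most two nonpositive eigenvalues, counted with multiplicity. One is zero, since $\mathcal K\mu'=0$. One is negative, by Lemma 2. ∎

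**Proof of (D).** We have
$$-J\mathcal Lv=wv'+(1-\partial_x^2)^{-1}\big[((c-3\phi+\phi'')v)'-wv'\big].$$
The operator $w\partial_x$, with domain $H^1_{\rm per}$, is skew-adjoint in $L^2(dx/w)$. The remaining term is bounded from $H^j_{\rm per}$ to $H^{j+1}_{\rm per}$ for every $j\ge0$. So $J\mathcal L$, with domain $H^1_{\rm per}$, has compact resolvent, and its spectrum consists of eigenvalues with smooth eigenfunctions.

Suppose that $-J\mathcal Lv=\lambda v$, with $v\ne0$ and $\operatorname{Re}\lambda\ne0$. Put $f=v-v''$. Expanding the derivatives and using $\mu=a/w^2$ gives
$$\lambda f=(\mathcal Lv)'=wf'+2w'f-2\mu v'-\mu'v=w^{-1}\big(w^{-1}\mathcal Kf\big)'. \tag{15}$$
Both $f$ and $wf$ are thus derivatives of periodic functions, so $f\perp1,w$. By Lemma 2, $\langle\mathcal K\eta,f\rangle=0$.

With $g=w^{-1}\mathcal Kf$, (15) also gives
$$\lambda\langle f,\mathcal Kf\rangle=\int g'\bar g\in i\mathbb R.$$
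Since $\langle f,\mathcal Kf\rangle$ is real, it must vanish. Consequently, for $F=\alpha\eta+\beta\mu'+\gamma f$,
$$\langle\mathcal KF,F\rangle=|\alpha|^2\langle\mathcal K\eta,\eta\rangle\le0.$$
By Lemma 3, some nontrivial combination $F$ is zero, and the last identity forces $\alpha=0$ in it. Hence $f\in\mathbb C\mu'$ and $\mathcal Kf=0$. Then (15) gives $\lambda f=0$, a contradiction. ∎

Both main theorems of [9] are now proved, without their stability hypothesis.

## 6. The condition always holds: proof of (F)

Let a dot denote $d/da$ along the curve in (C), with $c$ and $L$ fixed. We have
$$M=\int\mu>0,\qquad 2E=\int\phi\mu,\qquad\dot M=\int\dot\mu,\qquad\dot E=\int\phi\dot\mu.$$
Put $A_i=\epsilon_iw_iD_i$, so that $A_1>0>A_3$. Identities (9) read
$$A_i=(c-w_i)M-2E,\qquad\frac{\dot w_i}{w_i}A_i=(c-w_i)\dot M-\dot E.$$
Eliminating $c-w_i$ gives
$$\frac{\dot w_i}{w_i}=\frac{\dot M}M-\frac{M^2}{A_i}\,\frac d{da}\frac E{M^2}.$$
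Since $p^2=w_1/w_3$, it follows that
$$\frac{2\dot p}p=-M^2\Big(\frac1{A_1}-\frac1{A_3}\Big)\frac d{da}\frac E{M^2}.$$
It therefore suffices to show that $\dot p>0$.

Because $\Lambda(p,q)$ is constant along the curve, $\dot q=-\sigma\dot p$, where $\sigma=\Lambda_p/\Lambda_q\in(0,1]$. By (5),
$$a=\frac{4c^3p^2q^2}{N^3},\qquad N=1+p^2+q^2.$$
Logarithmic differentiation gives
$$\frac1{2a}=\big(G(p)-\sigma G(q)\big)\dot p,\qquad G(z)=\frac1z-\frac{3z}N.$$
The function $G$ is strictly decreasing, and $G(p)>0$ because $N>3p^2$. Hence
$$G(p)-\sigma G(q)=(1-\sigma)G(p)+\sigma\big(G(p)-G(q)\big)>0.$$
So $\dot p>0$, which proves (F). ∎
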